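# TOPOLOGICAL CORRELATIONS AT ALL DISTANCES IN RANDOM FROTHS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-cell correlation of the maximum entropy froth, in which all networks are equally likely, is calculated exactly at every topological distance $j\ge2$. The effective potential between cells with $n$ and $m$ sides is proved to decay as $3\sigma(n)\sigma(m)/j^2$, with an explicit increasing charge $\sigma$ of zero mean. The correlation therefore has infinite range: like charges repel and opposite charges attract. At no distance $j\ge2$ does it factorize, and at none is the correlator bilinear. In a flat disordered froth the correlator is shown to be exactly bilinear from the third shell on, and yet the potential cannot decay faster than $j^{-2}$.

---

Soap foams, polycrystals and epithelia divide a surface into polygonal cells which meet three at a vertex. The numbers of sides of nearby cells in such a froth are not independent. Szeto, Aste and Tam [1] measured this dependence in dry soap froth and expressed it as an effective potential. They found that it survives to the third shell at least, and that it departs from the bilinear form inferred from maximum entropy [2]. Its behaviour at large distance has since been studied by assuming the bilinear form, which leads to power laws [3]. The exact two-cell results known to us concern first neighbours, in the uniform ensemble of Godrèche, Kostov and Yekutieli [4] and in the lattice models of Le Caër [5]. For random surfaces there are exact counts of pairs of points at a given distance [6] and of the neighbourhood of one point [7], but these do not resolve the coordination numbers at both ends.

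The closest work is that of Ambjørn, Bialas and Jurkiewicz [8]. Guided by branched polymers and by a transfer matrix for the distance between triangles, they proposed that a local observable acts as a shift of the distance, and they tested this numerically. Their Ansatz suggests an inverse square tail, but it does not control the corrections or determine the amplitude for a froth. Here we solve the ensemble of [4] for all distances and all numbers of sides, with no closure assumption. We prove the inverse square law, find its amplitude, and show that bilinearity fails in every shell. We then prove that the range is infinite also in a flat froth.

Let $\nu_j(n,m)$ be the mean number, per cell of an infinite froth, of ordered pairs of cells with $n$ and $m$ sides at topological distance $j$. A star in place of an argument denotes summation over it. Thus $\nu_j(n,*)=p(n)K_j(n)$ and $\nu_j(*,*)=\langle K_j\rangle$, where $p(n)$ is the fraction of $n$-sided cells and $K_j(n)$ is the mean population of their $j$th shell. The correlator and the effective potential of [1], at unit temperature, are

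$$A_j(n,m)=\frac{\nu_j(n,m)}{\langle K_j\rangle\,p(n)p(m)},\qquad e^{-\varphi_j(n,m)}=\frac{C_j(n,m)}{C_j^{un}(n,m)}=\frac{\nu_j(n,m)\,\nu_j(*,*)}{\nu_j(n,*)\,\nu_j(*,m)} .\tag{1}$$

We work with the dual triangulation, in which cells are vertices and numbers of sides are degrees. It is required to be simple, that is, to have no loops or double edges, so every cell has at least three sides. The maximum entropy froth is the limit $N\to\infty$ of the uniform ensemble of rooted simple triangulations of the sphere with $N$ vertices. For this froth we obtain $\nu_j$ exactly, in Eqs. (11) and (12), and prove that for all $n,m\ge3$

$$\lim_{j\to\infty}j^2\varphi_j(n,m)=3\,\sigma(n)\sigma(m).\tag{2}$$

The charge $\sigma$, given in Eq. (22), is strictly increasing, has zero mean, and equals $\frac12\sqrt{\pi n}+O(1)$. We also prove that for each fixed $j\ge2$, as $m\to\infty$,

$$\lim_{n\to\infty}\frac{A_j(n,m)}{n}=\frac{\sqrt{\pi m}}{2\langle K_j\rangle}+O(1),\qquad \lim_{n\to\infty}\varphi_j(n,m)=\tfrac12\ln m+O(1).\tag{3}$$

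The starting point is Brown's theorem [9]. A $(k+2)$-gon with a marked side has
$$\frac{2\,(2k+1)!\,(4i+2k-1)!}{(k-1)!\,(k+1)!\;i!\,(3i+2k+1)!}$$
simple triangulations with $i$ inner vertices, chords being allowed. Give each inner vertex the weight $t=\theta(1-\theta)^3$, and let $c_k$ be the Catalan numbers. By Lagrange inversion the total weight $Z_k$ satisfies

$$Z_k=\frac{c_k}{k+2}\,\frac{(1-4\theta)k+2(1-\theta)}{(1-\theta)^{2k+1}},\qquad \frac{dZ_k}{dt}=\frac{k(2k+1)c_k}{(k+2)(1-\theta)^{2k+4}} .\tag{4}$$

The value $Z_0=1$ represents a two-gon collapsed to an edge. Put $\Phi(s)=t\sum_{k\ge0}Z_ks^k$. For $w=\kappa(1-\kappa)$ one has $\sum c_kw^k=1/(1-\kappa)$ and $\sum c_kw^k/(k+2)=(3-4\kappa)/[6(1-\kappa)^2]$. Therefore

$$s=(1-\theta)^2\kappa(1-\kappa)\quad\Longrightarrow\quad \Phi(s)=(1-\theta)^2\tilde\kappa(1-\tilde\kappa),\qquad \tilde\kappa=\frac{\theta}{1-\kappa}.\tag{5}$$

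The operator $Uf=f\circ\Phi$ is thus the substitution $\kappa\to\tilde\kappa$. A recursion of this type also occurs in Guitter's work [6].

Let $B_j$ count simple triangulations with two marked vertices $u,v$ at distance $j$, with weight $t^{N-2}x^{\deg u}y^{\deg v}$ divided by the number of orientation preserving symmetries. We regard it as a function of $s=tx$ and $\bar s=ty$. Barred quantities refer to $v$, and unbarred operators act on $s$.

We first relate $B_{j+1}$ to $B_j$ for $j\ge2$. We use Krikun's decomposition into layers [10], which was adapted to simple triangulations in [11]. Let $u$ and $v$ be at distance $j+1$, and let $\gamma_1$ be the cycle of neighbours of $u$. Remove every closed triangle with a vertex at distance at most 1 from $u$, and let $\gamma_2$ be the boundary of the remaining component which contains $v$.

The vertices of $\gamma_2$ are at distance 2 from $u$, and each of its edges carries an inner triangle with apex on $\gamma_1$. The cycle $\gamma_2$ has no pinch point and no inner chord, since either would separate one such apex from $u$. We may therefore replace its interior by a single vertex joined to all of $\gamma_2$. This gives a configuration counted by $B_j$, and the degree of $v$ is unchanged.

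At each vertex of $\gamma_2$ the two inner triangles leave a slot. It is bounded by two edges and by $k\ge0$ edges of $\gamma_1$, and its fillings have weight $Z_k$. Restoring the layer thus replaces the weight $s$ of each vertex of $\gamma_2$ by $\Phi(s)$. Three kinds of gluing must be discarded:

(a) All slots have $k=0$, so that $\gamma_1$ is empty.

(b) Exactly one slot has $k>0$. Its two lateral edges then form a double edge.

(c) Exactly two slots have $k>0$, and each contains an edge joining the two ends of its path on $\gamma_1$. Such a slot has weight $tZ_1\sum_{k\ge1}Z_{k-1}s^k=Z_1s\Phi$.

Every other gluing is simple. Indeed, each slot is then an embedded polygon which meets $\gamma_2$ in one vertex, and two slots share two vertices only if their paths make up all of $\gamma_1$. The gluing increases the distance by one, because every path from $u$ to $v$ crosses $\gamma_2$, and the construction above recovers $\gamma_2$ from it. Rooting both configurations on $\gamma_2$ shows that the symmetry factors agree. Hence $B_{j+1}=TB_j$, where

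$$Tf=f(\Phi)-f(t)-f'(t)\,(\Phi-t)-\tfrac12f''(t)\,(Z_1s\Phi)^2 .\tag{6}$$

Let $\mathcal S$ be the span of $1$, $\Phi$ and $(s\Phi)^2$, with coefficients independent of $s$, and write $\equiv$ for equality modulo $\mathcal S$. No nonzero element of $\mathcal S$ is $O(s^3)$. Consequently $Tf$ is the unique function with

$$Tf\equiv Uf,\qquad Tf=O(s^3).\tag{7}$$

Next we calculate $B_2$. The cycles of neighbours of $u$ and $v$ now touch. Between consecutive contacts $a,a'$ lies a triangulated polygon, or a shared edge, which we call a piece. Let $D$ be the weight of all pieces and $E$ the weight of those containing an edge $aa'$. Then

$$D=\frac1t\sum_{k,\bar k\ge1}Z_{k+\bar k-2}\,s^k\bar s^{\bar k}=\frac{s\bar s}{t^2}\,\frac{s\Phi-\bar s\bar\Phi}{s-\bar s},\qquad E=\frac{s\Phi\,\bar s\bar\Phi}{t^3}.$$

A ring of $i\ge3$ pieces is always simple and contributes $D^i/i$. A ring of two contributes $(D^2-E^2)/2$. A single piece, closed by identifying $a$ with $a'$, is simple exactly when $a$ and $a'$ are not adjacent and have no common neighbour.

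To count this last case, consider the pieces in which $a,a'$ are not adjacent but have a common neighbour. Add to this class the pinched objects made of two $E$-pieces joined end to end, which have weight $E^2$. Cut each object along the two outermost paths of length two from $a$ to $a'$. This gives two lateral parts, possibly pinched or collapsed, and a quadrilateral without the diagonal $aa'$, possibly collapsed to a path. With the pinched objects included, the three parts can be chosen independently. The class therefore has a weight of the product form $Y(s)\,Q\,Y(\bar s)$.

The single-contact weight is thus $G-YQ\bar Y$, with $G=D-E+E^2$. It has no term in $s^2$ or $\bar s^2$, since a side of length two provides a common neighbour. Hence $YQ\bar Y=G_2\bar G_2/G_{22}$, where

$$G_2=[\bar s^2]G=\frac{\Phi-t-Z_1s\Phi}{t^2}+\frac{(s\Phi)^2}{t^4},\qquad G_{22}=[s^2]G_2=\frac{Z_1}{t^2}.$$

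The last equality follows from (4). Adding the contributions,

$$B_2=-\ln(1-D)-E+\tfrac12E^2-\frac{t^2}{Z_1}\,G_2\bar G_2 .\tag{8}$$

This expression simplifies. Put $z=\kappa\bar\kappa/\theta$, $\tilde w=Uw$ and $\chi=\kappa(1-\tilde\kappa)=\kappa-\tilde\kappa+\theta$. Then $s\Phi=\theta(1-\theta)^4\chi$, so $\mathcal S$ is spanned by $1,\tilde w,\chi^2$. Substitution of (5) gives

$$1-D=\frac{(1-\kappa)(1-\bar\kappa)(1-z)}{1-\kappa-\bar\kappa},\qquad E=\frac{\chi\bar\chi}{\theta(1-\theta)},\tag{9}$$

$$w+\tilde w+\chi^2=(1+2\theta)\chi+\theta(1-\theta),\qquad \theta^2(1-\theta)^4G_2=\frac{\chi}{1-\theta}-w .\tag{10}$$

It follows that $\ln(1-D)\equiv(1-U)\ln(1-z)$, that $(1-U)\kappa\equiv\chi$ and that $(1-U)\kappa^2\equiv-2\theta\chi$. Also $E^2\equiv0$ and $t^2G_2/Z_1\equiv-\theta(1-\theta)^4\chi$. For $P=-\ln(1-z)-z-z^2/2$ we find

$$(1-U)P-B_2\equiv\frac\chi\theta\left[-\bar\kappa+\bar\kappa^2+\frac{\bar\chi}{1-\theta}-\Big(\frac{\bar\chi}{1-\theta}-\bar w\Big)\right]=0 .$$

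Both $P$ and $B_2$ are $O(s^3)$, so (7) gives $B_2=(1-T)P$. The solution at every distance $j\ge2$ is therefore

$$B_j=T^{\,j-2}(1-T)P,\qquad P=\sum_{k\ge3}\frac1k\Big(\frac{\kappa\bar\kappa}{\theta}\Big)^k .\tag{11}$$

As a check, the coefficient of $x^3y^3$ in $B_3$ starts with $\frac73t^6$. Erasing $u$ and $v$ shows that this must count ordered pairs of disjoint faces in triangulations with six vertices. The octahedron contributes $8/24$ and the only other such triangulation contributes $4/2$, as required.

We now let $N\to\infty$. Define $L_nf=t^n[s^n]f$ and $L_*f=f(t)-f(0)$, and let $F=L_n\bar L_mB_j$, where either index may be a star. For $|\theta|\le1/4$ the iterates of $\kappa=0$ under (5) stay in $|\kappa|<1/2$. By (11), $F$ is therefore analytic in $\theta$ on a neighbourhood of this closed disc. At $\theta=1/4$ the quantities $t$, $Z_k$ and $\Phi$ are stationary in $\theta$, and by (6) and (8) so is $F$.

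The series $\theta(t)$ has positive coefficients and a single dominant singularity, of square root type, at $t_c=27/256$, where $\theta=1/4$. The first singular term of $F$ is thus a multiple of $(1-t/t_c)^{3/2}$, and its coefficient is proportional to $\frac{d}{d\theta}\frac{dF}{dt}$. The ensemble has total weight $[t^{N-3}]Z_1/(6N-12)$. By singularity analysis [12], $\nu_j$ is $6/t_c$ times the ratio of the singular coefficients of $F$ and $Z_1$. With (4) this reads

$$\nu_j(n,m)=\delta\big(L_n\bar L_mB_j\big),\qquad \delta F=\frac{81}{64}\,\frac{d}{d\theta}\frac{dF}{dt}\bigg|_{\theta=1/4}.\tag{12}$$

On functions stationary at $\theta=1/4$, the operation $\delta$ obeys the product and chain rules. Since $\delta t=0$, it can be taken at fixed $s,\bar s$.

From here on $\theta=1/4$, and we use the coordinate $\ell=1/(1-2\kappa)=(1-3x/4)^{-1/2}$. Then $s=\frac9{64}(1-\ell^{-2})$, the points $s=0$ and $s=t$ are $\ell=1$ and $\ell=2$, and $U$ is the translation $\ell\to\ell+1$. Equations (4) and (9) give

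$$\delta\Phi=\frac98\,\frac{\ell^2(\ell-1)(\ell+2)}{\ell+1},\qquad \frac1{1-D}=\frac{2\ell\bar\ell\,(\ell+\bar\ell)}{(\ell+1)(\bar\ell+1)(\ell+\bar\ell-1)} .\tag{13}$$

By (6) and (8), $\delta B_j$ is rational in $\ell,\bar\ell$. Its denominator is a product of factors $\ell+i$, $\bar\ell+i$ and $\ell+\bar\ell+i-1$ with $i\ge0$. It is analytic for $|x|,|y|<4/3$, so the starred quantities in (12) are indeed the sums of the unstarred ones.

With one marked vertex the same rule gives $p(n)=t^{n-1}\delta Z_{n-2}/n$, which is the distribution found in [4]:

$$p(n)=16(n-2)c_{n-1}\Big(\frac3{16}\Big)^n=4L_nh_1,\qquad h_1=\sum_{k\ge3}(2\kappa)^k=\ell-3+\frac3\ell-\frac1{\ell^2}.\tag{14}$$

We set $p(*)=4L_*h_1=1$.

We turn to large distances and prove (2). Put $r=j-2$, $L=L_n$ and $B=\bar L_mB_2$, stars being allowed. Up to additive constants, which all our functionals annihilate, $T=U-R$ with

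$$Rf=f'(t)\,\Phi+\tfrac12f''(t)\,(Z_1s\Phi)^2 .$$

Let $M$ be any of the three functionals $L$, $f\mapsto f'(t)$ and $f\mapsto f''(t)$. Let $f$ be any of the three functions $B$, $\Phi$ and $(Z_1s\Phi)^2$. By (8) and (13), $f$ is analytic at $\ell=\infty$, and

$$f=\text{const}-\mu(f)\,\ell^{-2}+O(\ell^{-3}),\qquad \delta f=O(\ell^3),$$

which defines $\mu(f)$. Now $T$ arises from $U$ by discarding configurations, and both $M$ and $f$ have nonnegative coefficients in $s$. Therefore

$$0\le MT^if\le MU^if=O(i^{-3}).\tag{15}$$

The same comparison gives $MT^i\bar L_mP\to0$.

Define $L^{(0)}=L$ and $B^{(0)}=B$, and for $i,k\ge1$ define $L^{(i)}=-LT^{i-1}R$ and $B^{(k)}=-RT^{k-1}B$. By (15) these are combinations of the three functionals and of the three functions, with coefficients $O(i^{-3})$ and $O(k^{-3})$. Induction gives

$$LT^r=\sum_{i\le r}L^{(i)}U^{r-i},\qquad T^rB=\sum_{k\le r}U^{r-k}B^{(k)}.\tag{16}$$

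Apply the product rule to $LT^rB$, and insert (16) on each side of the differentiated factor. The result is

$$\nu_j(n,m)=\sum_{i+k\le r}L^{(i)}\,\delta\big(U^{r-i-k}B^{(k)}\big).\tag{17}$$

Within $B^{(k)}$, $\delta$ acts here on the three functions and not on their numerical coefficients.

Each term of (17) has an explicit expansion. By (13), the variation of one step $\ell\to\ell+1$ is $\frac{32}9(\ell+1)^3\delta\Phi=4\ell^2(\ell+1)^2(\ell-1)(\ell+2)$. Write it as $V(\ell+1)-V(\ell)$, with a polynomial $V=\frac47\ell^7+\cdots$. The variations of $q$ steps add up, so

$$\delta(U^qf)=g_f(\ell+q)-V(\ell)\,(\partial_\ell f)(\ell+q),\qquad g_f=\delta f+V\partial_\ell f=\tfrac87\mu(f)\ell^4+\cdots,$$

where $g_f$ is rational. The term containing $V(\ell)$ contributes $O(q^{-3})$ under $M$.

Let $\alpha_M$ be the signed measure on $\{0,1,2\}$ whose moments of order $0,1,2$ are $M\ell$, $M\ell^2/2$ and $M\ell^3/3$. Let $\beta_f$ be the signed measure on $\{0,1,2\}$ for which $g_f'(q)=\frac{32}7\int(q+\eta)^3d\beta_f+O(1)$. Its mass is $\mu(f)$. Taylor's formula gives

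$$M\,\delta(U^qf)=\frac{32}7\iint(q+\xi+\eta)^3\,d\alpha_M(\xi)\,d\beta_f(\eta)+O(1).$$

Extend these definitions linearly. Let $\alpha$ be the sum of the measures $\alpha_{L^{(i)}}$ translated by $-i$, and $\beta$ the sum of the $\beta_{B^{(k)}}$ translated by $-k$. By (15) both have finite absolute first moments. Denote their masses by $\alpha_0,\beta_0$ and their first moments by $\alpha_1,\beta_1$. With $\rho(u)=\max(1+u,0)^3$, Eq. (17) becomes

$$\nu_j(n,m)=\frac{32}7\,r^3\iint\rho\Big(\frac{\xi+\eta}r\Big)\,d\alpha\,d\beta+O(1),$$

since the added terms with $i+k>r$ contribute $O(1)$.

The function $\rho(u+u')-\rho(u)\rho(u')$ vanishes on both axes. Its mixed derivative is continuous, is bounded for $u,u'\le1$, and equals $6-9=-3$ at the origin. The function is thus bounded by a multiple of $|uu'|$, and dominated convergence yields

$$\nu_j(n,m)=\frac{32}7\,r^3\left[I_r(\alpha)I_r(\beta)-\frac{3\alpha_1\beta_1}{r^2}+o(r^{-2})\right],\tag{18}$$

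where $I_r(\alpha)=\int\rho(\xi/r)\,d\alpha=\alpha_0+3\alpha_1/r+o(1/r)$. Each factor $I_r$ depends on one cell only and will cancel in (1).

It remains to find the masses and the moments. Since $B=(1-T)\bar L_mP$, the sum $\sum_kB^{(k)}$ telescopes to $(1-U)\bar L_mP$, up to a constant. By (11), $\bar L_mP=\text{const}-(L_mh_1)/\ell+\cdots$ at large $\ell$. Hence $\beta_0=L_mh_1=p(m)/4$.

For $\alpha$ we use two special functions. First, $h_1=\ell-1-2\kappa-4\kappa^2$, and the relations below (10) give $Uh_1\equiv h_1$. By (7), $Th_1=h_1$. Second, with $\psi$ the digamma function, let

$$h_2=\tfrac12\ell^2+\lambda_1\ell+\lambda_0+3\psi(\ell+1)+\lambda\,\psi'(\ell+1),\qquad \lambda=\frac{6\zeta(3)-7}{6\zeta(4)-6}\simeq0.430 .\tag{19}$$

This $\lambda$ makes the second derivative vanish at $\ell=1$, and we choose $\lambda_0,\lambda_1$ so that $h_2=O(s^3)$. The function $(U-1)h_2-Uh_1$ is a combination of $1$ and $(\ell+1)^{-2}$, which lie in $\mathcal S$. By (7), $Th_2=h_2+h_1$.

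Apply the first identity in (16) to $h_2$. The digamma terms contribute $O\big(\sum_{i\le r}(i+1)^{-3}(r-i+1)^{-1}\big)=o(1)$, and so

$$Lh_2+r\,Lh_1=\alpha_1+(r+\lambda_1)\alpha_0+o(1).$$

Thus $\alpha_0=p(n)/4$ and $\alpha_1/\alpha_0=L_nh_2/L_nh_1-\lambda_1$. In particular, $\nu_j(n,m)\sim\frac27j^3p(n)p(m)$.

The symmetry $\nu_j(m,*)=\nu_j(*,m)$, taken at order $r^2$ in (18), shows that $\beta_1/\beta_0$ equals $L_mh_2/L_mh_1$ plus a constant independent of $m$. Inserting (18) in (1) now proves (2), with

$$\sigma(n)=\frac{L_nh_2}{L_nh_1}-\frac{L_*h_2}{L_*h_1}.\tag{20}$$

By (14), $\sum_np(n)\sigma(n)=0$.

To make the charge explicit, expand the partial fractions of $\psi$ and $\psi'$ in powers of $2\kappa$. Up to an additive constant, which drops out of (20), the coefficient of $(2\kappa)^k$ in $h_2$ is

$$d_k=\frac k2+\sum_{i\ge1}\big[3q_k(i)+\lambda\,q_k'(i)\big],\qquad q_k(u)=\frac{u^{k-1}}{(u+1)^{k+1}},\qquad k\ge3 .\tag{21}$$

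Since $[w^n]\kappa^k=\frac kn\binom{2n-k-1}{n-1}$, we obtain

$$\sigma(n)=\sum_{k=3}^n\omega_n(k)\,d_k-4\sum_{k\ge3}2^{-k}d_k,\qquad \omega_n(k)=\frac{2^{k-2}\,k}{n(n-2)c_{n-1}}\binom{2n-k-1}{n-1},\tag{22}$$

where $\omega_n$ is a probability distribution.

The charge is strictly increasing. Put $f_k=q_k-q_{k+1}$, so that $d_{k+1}-d_k=\frac12-\sum_i[3f_k(i)+\lambda f_k'(i)]$. For $k\ge3$ we have $f_k(i)\le i^2/(i+1)^5$, whose sum is less than $0.075$. The inequality $(k-1)[i/(i+1)]^{k-2}\le i+1$ gives $f_k'(i)\le(i+1)^{-4}$, whose sum is less than $0.083$. Hence $d_{k+1}>d_k$. Moreover $\omega_{n+1}(k)/\omega_n(k)$ is proportional to $(2n-k+1)(2n-k)/(n-k+1)$, which increases with $k$ for $3\le k\le n$. So $\omega_{n+1}$ stochastically dominates $\omega_n$, and $\sigma(n+1)>\sigma(n)$.

The same inequality gives $d_k=k/2+O(1)$. We also have $\sum_{k\ge1}k(2\kappa)^k=\ell^2-\ell$, $L_n\ell^2=(3/4)^n$, and

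$$p(n)=\frac{4}{\sqrt{\pi n}}\Big(\frac34\Big)^n\big[1+O(1/n)\big].\tag{23}$$

It follows that $\sigma(n)=\frac12\sqrt{\pi n}+O(1)$. For $n=3,\dots,8$, Eq. (20) gives
$$\sigma(n)\simeq-0.342,\ -0.225,\ -0.106,\ 0.012,\ 0.127,\ 0.240 .$$
At large distance, cells with at most five sides therefore attract cells with at least six, while two cells in the same group repel. These first values are almost linear in $n$, so the tail looks bilinear for common cells although it is not.

We now examine the correlator at a fixed distance and prove (3). Let $\Lambda_j(\bar\ell)=\lim_{\ell\to\infty}\delta B_j/\ell^3$. By (13), the term $\delta D/(1-D)$ contributes $4\bar\ell(\bar\ell-1)$ to $\Lambda_2$. The other terms of (8) contribute bounded rational functions of $\bar\ell$. Applying $\delta$ to (6) gives, with $s_c=9/64$,

$$\Lambda_{j+1}-\Lambda_j=\tfrac98\big[\partial_sB_j(s_c)-\partial_sB_j(t)-Z_1^2s_c^3\,\partial_s^2B_j(t)\big].\tag{24}$$

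By (8), (13) and (16), $B_j$ is the sum of a function of $\bar\ell$ alone, of the term

$$U^{j-2}\ln\frac{\ell\,(\ell+\bar\ell)}{(\ell+1)(\ell+\bar\ell-1)}=-\frac{\bar\ell-1}{\ell^2}+O(\ell^{-3}),$$

and of finitely many products. In each product one factor is a function of $\ell$ of the form $\text{const}+O(\ell^{-2})$, and the other is a rational function of $\bar\ell$ bounded at infinity. The right side of (24) is therefore $O(\bar\ell)$. For every $j\ge2$ it follows that $\Lambda_j=4\bar\ell^2+O(\bar\ell)$, a rational function with poles only at $\bar\ell\le0$.

Singularity analysis at $x=4/3$ and at $y=4/3$, with (23) and $L_n\ell^3\sim np(n)/2$, now gives

$$\lim_{n\to\infty}\frac{\nu_j(n,m)}{n\,p(n)}=\tfrac12\bar L_m\Lambda_j=\tfrac12\,p(m)\big[\sqrt{\pi m}+O(1)\big].$$

This is the first part of (3). In the same way $K_j(n)/n\to\frac12\sum_m\bar L_m\Lambda_j$. This limit is finite, and it is positive because its terms are nonnegative and not all zero. Inserting both limits in (1) gives the second part of (3). A bilinear correlator would make the first limit in (3) affine in $m$, and an uncorrelated shell would make the second vanish. Both are excluded at every $j\ge2$.

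The shells of this froth grow as $j^3$, so one may ask whether the long range persists in a flat structure. Consider Le Caër's model [5], in which each fourfold vertex of a square tiling is split independently, in one of two equally likely ways. The dual is $\mathbb Z^2$ with one random diagonal in each unit square, and $4\le n\le8$.

For $a,b\ge0$, let $H(a,b)$ be the largest number of rising diagonals on a monotone path from the origin to $(a,b)$. The distance between these sites is

$$d(a,b)=a+b-H(a,b).\tag{25}$$

Indeed, a monotone path attains this value. The right side grows by 0 or 1 under a unit increase of $a$ or of $b$. Extended to $\mathbb Z^2$ by taking positive parts of the coordinates, it therefore changes by at most 1 along any edge, so no path is shorter. Also $d(a+1,b+1)>d(a,b)$, so in each quadrant a shell meets each diagonal line at most once. A shell thus has at most $8j$ cells.

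Put $W_j=8j-\langle K_j\rangle$. Each quadrant contributes $\sum_{a,b\ge0}\big[\mathbf 1(\max(a,b)=j)-\mathrm{Prob}(d(a,b)=j)\big]$ to $W_j$, and the terms on the axes vanish. For $j\ge3$ and any site that contributes, the four squares around the origin are distinct from the four around $(a,b)$. Only one square from each set enters (25).

If one of these two squares is conditioned to carry a rising diagonal, an optimal path can be chosen through it. This lowers $a$, $b$ and $j$ by one, and the contribution of the quadrant becomes $W_{j-1}/4$. If both are so conditioned it becomes $W_{j-2}/4$, the terms with $\min(a,b)=1$ being zero. Given $n$ and $m$, the two events are independent, with probabilities $(n-4)/4$ and $(m-4)/4$. The contribution is affine in each probability, and its values at $1/2$ and $1$ determine it. With $\nabla W_j=W_j-W_{j-1}$, we obtain for all $j\ge3$

$$\frac{\nu_j(n,m)}{p(n)p(m)}=\langle K_j\rangle+\frac{n+m-12}{2}\,\nabla W_j-\frac{(n-6)(m-6)}4\,\nabla^2W_j ,\tag{26}$$

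$$e^{-\varphi_j(n,m)}=1-\frac{(n-6)(m-6)\,\Gamma_j}{4K_j(n)K_j(m)},\qquad \Gamma_j=(\nabla W_j)^2+\langle K_j\rangle\nabla^2W_j .\tag{27}$$

Here the correlator is exactly bilinear, and the mean shell populations determine it completely.

Seppäläinen [13] proved that $H(\lfloor ja\rfloor,\lfloor jb\rfloor)/j$ tends almost surely to $2\sqrt{2ab}-a-b$ for $1/2\le a/b\le2$, and to $\min(a,b)$ otherwise. By (25), the rescaled ball is then the square $[-1,1]^2$ with its corners rounded by arcs of radius $1/2$. Bounded convergence gives

$$\sum_{i\le j}W_i\sim(1-\pi/4)\,j^2 .\tag{28}$$

Suppose that $\Gamma_j\le\gamma^2-\varepsilon$ for all $j>j_0$, with $\varepsilon>0$ and $0<\gamma<2-\pi/2$. If $\nabla W_j>\gamma$ for such a $j$, then (27) gives $\nabla W_{j-1}\ge\nabla W_j+\varepsilon/(8j)$. This can be iterated down to $j_0$, and the harmonic series diverges, so it cannot occur for arbitrarily large $j$. Hence $\sum_{i\le j}W_i\le\gamma j^2/2+O(j)$, contrary to (28). Thus $\limsup\Gamma_j\ge(2-\pi/2)^2$, and since $K_j(n)\le8j$,

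$$\limsup_{j\to\infty}\,j^2\varphi_j(n,n)\ \ge\ \left[\frac{(4-\pi)(n-6)}{32}\right]^2 .\tag{29}$$

In conclusion, topological correlation of the kind measured up to the third shell in [1] has infinite range in two standard random froths. In the maximum entropy froth it is known exactly at every distance, it is not bilinear in any shell $j\ge2$, and its potential decays as $3\sigma(n)\sigma(m)/j^2$. Long range, repulsion between like cells and failure of bilinearity thus all occur without any energy, and do not by themselves show that energies are at work. In the flat froth we have proved the lower bound (29), but not the convergence of $j^2\varphi_j$. Neither model describes coarsening, so the inverse square law for real soap froth remains to be tested.
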